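\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathbb{X}}

\begin{document}

\title[A short proof of the joint cubic moment estimates]
{A short proof of the joint cubic moment estimates for Eisenstein series and Hecke--Maass cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a test function $\psi$ on the modular surface $\X$. We give a short common proof of two theorems of Guo: the bound $\mathcal{O}(t^{-1/3+\varepsilon})$ for $\int_{\X}\psi(z)E(z,1/2+it)^3\dd\mu$, and the estimate for $\int_{\X}\psi(z)|E(z,1/2+it)|^2g(z)\dd\mu$, where $g$ is a Hecke--Maass cusp form, in all ranges of $t$ and $t_g$. The second estimate is improved in several ranges. The proof applies Plancherel's formula once, after observing that $\psi$ times an eigenfunction is concentrated in a spectral window of bounded length.
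\end{abstract}

\maketitle

\section{Introduction}

Write $\Gamma=\SL(2,\mathbb{Z})$ and $\X=\Gamma\backslash\mathbb{H}$. We equip $\X$ with the measure $\mathrm{d}\mu=y^{-2}\dd x\dd y$, the inner product $\langle f,g\rangle=\int_{\X}f\overline{g}\dd\mu$ and the Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$. Hecke--Maass cusp forms $g$ are taken real, with $\|g\|_2=1$ and eigenvalue $1/4+t_g^2$. The Eisenstein series on the critical line becomes real after a rotation:
\[
E_t^\star(z)=c_tE(z,1/2+it),\qquad c_t=\frac{\xi(1+2it)}{|\xi(1+2it)|},\qquad \xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s).
\]

The random wave model of Berry \cite{Be} suggests that the odd moments of these eigenfunctions tend to zero. Hua, Huang and Li \cite{HHL} conjectured moreover that distinct cusp forms become statistically independent. For one cusp form, decay of the cubic moment is due to Watson \cite{Wa} without a test function and to Huang \cite{Hu} with one. Guo \cite{Gu} estimated the cubic moment of $E_t^\star$ and, as the main result of that paper, the joint moment of ${E_t^\star}^2$ and $g$. Since then Huang and Li \cite{HLi} have studied the variance of cubic moments, and Wang and Zhang \cite{WZ} have obtained the rate $t^{-1/6}$ for any three local eigenfunctions of a common frequency $t$, without arithmetic. That rate is weaker than Guo's for Eisenstein series, and we know of no other proof of either of Guo's two estimates. Our purpose is to give a shorter one.

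Throughout, $t\geq2$, and $\psi\in C_c^\infty(\X)$ is fixed and, without loss of generality, real. We fix a relatively compact open set $\Omega\subset\X$ containing its support. Implied constants may depend on $\psi$, $\Omega$ and the parameters $\varepsilon,\varepsilon',\eta,A,N$. The value of the small number $\varepsilon>0$ may change from line to line.

\subsection{The cubic moment of Eisenstein series}

\begin{theorem}[{\cite[Theorem 1.2]{Gu}}]\label{thm:cubic}
We have
\[
\int_{\X}\psi\,{E_t^\star}^3\dd\mu\ll t^{-1/3+\varepsilon}.
\]
\end{theorem}

Define a smooth real function $\kappa$ on $\X$ and a constant $m_t$ by
\[
E(z,s)=\frac{3/\pi}{s-1}+\kappa(z)+\mathcal{O}(|s-1|),\qquad m_t=\frac{12}{\pi}\Re\frac{\xi'}{\xi}(1+2it),
\]
and define $F_t$ by
\begin{equation}\label{eq:split}
E_t^\star(z)^2=m_t+2\kappa(z)+2\Re\big(c_t^2E(z,1+2it)\big)+F_t(z).
\end{equation}
We shall see that $F_t$ is square integrable and has mean zero. We pair \eqref{eq:split} with $\psi\phi$, where $\phi$ is the third eigenfunction.

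For an integer $R\geq1$, let $P_R$ be the spectral projection in $L^2(\X)$ onto the part $\{1/4+r^2:R-1\leq r<R\}$ of the spectrum of $\Delta$. The two propositions below bound the projections of $\psi\phi$ and of $F_t$. The first involves no arithmetic.

\begin{proposition}\label{prop:local}
Let $\phi$ be a smooth function on $\X$ with $\Delta\phi=(1/4+T^2)\phi$ and $T\geq1$. For every $N\geq0$,
\[
\|P_R(\psi\phi)\|_2\ll(1+|R-T|)^{-N}\|\phi\|_{L^2(\Omega)}.
\]
\end{proposition}

As in \cite{Gu}, let $\delta>0$ be a small exponent for which the Michel--Venkatesh bound \eqref{eq:MV} holds. For us, small means $\delta\leq1/12$, which allows any exponent up to Weyl strength. Put $x_+=\max(x,0)$ and, for $T\geq1$,
\begin{equation}\label{eq:V}
V_A(t,T)=\frac{T^{-1/6}}{(1+(T-2t)_+)^{A}}
\min\left\{\frac{t^{1/12}}{(1+|2t-T|)^{1/4}},\ \frac{t^{1/18-\delta/3}}{(1+|2t-T|)^{1/6+\delta/3}}\right\}.
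\end{equation}

\begin{proposition}\label{prop:mass}
For every $A\geq0$ we have $\|P_RF_t\|_2\ll t^\varepsilon V_A(t,R)$.
\end{proposition}

\subsection{The joint cubic moment of Hecke--Maass cusp forms and Eisenstein series}

With $\phi=g$ the same argument gives one formula for all $t$ and $t_g$.

\begin{theorem}\label{thm:joint}
For every Hecke--Maass cusp form $g$ and every $A\geq0$,
\[
\int_{\X}\psi\,{E_t^\star}^2g\dd\mu=\int_{\X}(m_t+2\kappa)\,\psi g\dd\mu+\mathcal{O}\big(t^\varepsilon V_A(t,t_g)\big).
\]
\end{theorem}

\begin{corollary}\label{cor:guo}
Let $\varepsilon'>0$ and $0<\eta<1$. If $t_g\geq2t^{\varepsilon'}$, then
\begin{equation}\label{eq:ranges}
\int_{\X}\psi\,{E_t^\star}^2g\dd\mu\ll
\begin{cases}
t_g^{-100}, & t_g\geq2t+t_g^\varepsilon,\\
t^{-1/9-\delta/3+\varepsilon}, & |t_g-2t|\leq t_g^\varepsilon,\\
t^{-1/9-\delta/3+\varepsilon}(1+|2t-t_g|)^{-1/6-\delta/3}, & (2-\eta)t\leq t_g\leq2t-t_g^\varepsilon,\\
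t^{-1/6+\varepsilon}\,t_g^{-1/6}, & t_g\leq(2-\eta)t.
\end{cases}
\end{equation}
If $t_g\leq2t^{\varepsilon'}$, then the same integral equals
\begin{equation}\label{eq:asymp}
\Big[\frac6\pi\Big(\log tt_g+\frac{L'}{L}(1,\sym^2g)\Big)+\mathcal{O}(\log^{2/3+\varepsilon}t)\Big]\int_{\X}\psi g\dd\mu+\mathcal{O}\big(t_g^{-A}+t^{-1/6+\varepsilon}\big).
\end{equation}
\end{corollary}

\begin{remark}
Corollary \ref{cor:guo} contains \cite[Theorem 1.8]{Gu}. In that theorem the last line of \eqref{eq:ranges} is replaced by the larger bounds $t^{-1/12+\varepsilon}t_g^{-1/6}$ for $t^{1/3}\leq t_g\leq t^{2/3+\varepsilon}$ and $t^{-1/6+\varepsilon}t_g^{1/12}$ for $t_g\leq t^{1/3}$. In \S\ref{sec:uniform} we also improve the bound near $t_g=2t$ to $t^{-1/6+\varepsilon}$. The separate result \cite[Theorem 1.12]{Gu} on two cusp forms is not considered here.
\end{remark}

\begin{remark}
Guo expands $\psi$ spectrally, and then expands each of the resulting integrals of four automorphic forms. The restriction to a short spectral window comes from a case analysis of gamma factors in up to four parameters. Here $\psi$ is never expanded, and the window comes from Proposition \ref{prop:local}. As a result we do not need Watson's formula, the mean square of $\GL(2)\times\GL(2)$ $L$-functions, the regularized Plancherel formula, or a separate argument for small $t_g$. On the critical line of $\zeta$, Weyl's bound suffices. We still quote, as Guo does, the deep $\GL(2)$ estimates in \S\ref{sec:moments}.
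\end{remark}

Several ingredients are borrowed. The subtraction in \eqref{eq:split} and the unfolding in \S\ref{sec:triple} are Zagier's \cite{Za}. Young \cite{Yo} paired $|E(z,1/2+it)|^2$ with varying test functions through Plancherel's formula and the Cauchy--Schwarz inequality, in his work on shrinking sets. Guo applies Bessel's inequality to a product of two cusp forms, and uses our H\"older exponents when $t_g$ is near $2t$. The commutator argument for Proposition \ref{prop:local} is a standard device of semiclassical analysis. What we add is the use of $\psi\phi$ as a spectrally localized test function, together with the direct treatment of $E(z,1+2it)$ in Lemma \ref{lem:edge}.

\medskip
\textbf{Structure of this paper.}
The quoted results are collected in \S\ref{sec:prelim}, and the spectral coefficients of $F_t$ are computed in \S\ref{sec:triple}. The two propositions are proved in \S\ref{sec:props}. We deduce Theorem \ref{thm:cubic} in \S\ref{sec:cubic}, and Theorem \ref{thm:joint} with its corollary in \S\ref{sec:joint}.

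\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphic forms}

Our general reference is \cite{Iw}. Let $\{\phi_j\}$ be an orthonormal basis of Hecke--Maass cusp forms. The spectral parameters satisfy $t_j>1$, and
\[
\phi_j(z)=2\rho_j\sqrt y\sum_{n\neq0}\lambda_j(n)K_{it_j}(2\pi|n|y)e(nx),\qquad\lambda_j(-n)=\pm\lambda_j(n).
\]
By \cite{HL} and \cite[Chapter 8]{Iw},
\begin{equation}\label{eq:coeff}
|\rho_j|=t_j^{o(1)}e^{\pi t_j/2},\qquad\sum_{1\leq n\leq x}\lambda_j(n)^2\ll t_j^\varepsilon x.
\end{equation}
For even $\phi_j$ put $\Lambda(s,\phi_j)=\pi^{-s}\Gamma(\frac{s+it_j}2)\Gamma(\frac{s-it_j}2)L(s,\phi_j)$.

The constant term of $E(z,s)$ is $y^s+\varphi(s)y^{1-s}$, where $\varphi(s)=\xi(2s-1)/\xi(2s)$. The rest of its Fourier expansion is holomorphic in $\Re s\geq1/2$ and decays exponentially in $y$. With $\eta_t(n)=\sum_{ab=|n|}(a/b)^{it}$,
\begin{equation}\label{eq:fourier}
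E_t^\star(z)=c_ty^{1/2+it}+c_{-t}y^{1/2-it}+\frac{2\sqrt y}{|\xi(1+2it)|}\sum_{n\neq0}\eta_t(n)K_{it}(2\pi|n|y)e(nx).
\end{equation}
Luo and Sarnak \cite{LS} showed in particular that
\begin{equation}\label{eq:L2}
\|E_t^\star\|_{L^2(\Omega)}^2\ll\log t.
\end{equation}
We also need the classical bound
\begin{equation}\label{eq:bessel}
e^{\pi T/2}K_{iT}(x)=\int_0^\infty\cos(x\sinh u-Tu)\dd u\ll T^{-1/3}\qquad(x>0,\ T\geq1).
\end{equation}
It follows from van der Corput's first derivative test where $x\cosh u\leq T/2$, and his third derivative test elsewhere.

\subsection{The Riemann zeta function}

For real $r$ and $\sigma\geq1$ we have (see \cite{Ti})
\begin{equation}\label{eq:zeta}
\zeta(1/2+ir)\ll(1+|r|)^{1/6+\varepsilon},\qquad\zeta(\sigma+ir)^{-1}\ll\log(2+|r|).
\end{equation}
The Vinogradov--Korobov bound $\frac{\zeta'}{\zeta}(1+2it)\ll\log^{2/3+\varepsilon}t$ and Stirling's formula give
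\begin{equation}\label{eq:mt}
m_t=\frac6\pi\log t+\mathcal{O}(\log^{2/3+\varepsilon}t).
\end{equation}
The Epstein zeta function $\zeta(2s)E(z,s)$ grows polynomially in vertical strips. Hence by \eqref{eq:zeta} there is an absolute constant $C>0$ with
\begin{equation}\label{eq:poly}
\frac{s-1}{s}E(z,s)\ll|s|^C\qquad(z\in\Omega,\ 1/2\leq\Re s\leq2).
\end{equation}

\subsection{Moments and subconvexity of $\GL(2)$ $L$-functions}\label{sec:moments}

Let $K\geq1$ and $\tau\geq0$. We quote four results, with harmonic weights removed by \eqref{eq:coeff}:
\begin{align}
\sum_{K\leq t_j\leq K+1}|L(1/2,\phi_j)|^3&\ll K^{1+\varepsilon},\label{eq:ivic}\\
\sum_{K\leq t_j\leq K+1}|L(1/2+i\tau,\phi_j)|^2&\ll(K+\tau^{2/3})^{1+\varepsilon},\label{eq:jutila}\\
\sum_{K\leq t_j\leq K+1}|L(1/2+i\tau,\phi_j)|^4&\ll(K+\tau)^{4/3+\varepsilon},\label{eq:JM}\\
L(1/2+i\tau,\phi_j)&\ll\big((1+\tau+t_j)(1+|\tau-t_j|)\big)^{1/4-\delta}.\label{eq:MV}
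\end{align}
The first is due to Ivi\'c \cite{Iv}, the central values being nonnegative \cite{KS}, and the second to Jutila \cite{Ju}. Both are restated in the introduction of \cite{JM}. The last is due to Michel and Venkatesh \cite{MV}. Jutila and Motohashi \cite[Theorem 1]{JM} prove \eqref{eq:JM}, for a longer interval, when $K$ is large and $\tau\leq K^{3/2-\varepsilon}$. In the remaining cases $K\ll(1+\tau)^{2/3+\varepsilon}$, and \eqref{eq:JM} follows by squaring \eqref{eq:jutila}.

\section{Triple product formulas and Plancherel formula}\label{sec:triple}

The next lemma is essentially in \cite{Za}. We prove it, so that no regularized integrals are needed.

\begin{lemma}\label{lem:triple}
The function $F_t$ lies in $L^2(\X)$ and is orthogonal to the constants and to the odd cusp forms. For real $r$ and even $\phi_j$,
\begin{align}
\int_{\X}F_t\,E(\cdot,1/2+ir)\dd\mu&=\frac{\xi(1/2+ir)^2\prod_\pm\xi(1/2+ir\pm2it)}{\xi(1+2ir)\,|\xi(1+2it)|^2},\label{eq:cont}\\
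\int_{\X}F_t\,\phi_j\dd\mu&=\frac{\rho_j\,\Lambda(1/2,\phi_j)\,\Lambda(1/2+2it,\phi_j)}{|\xi(1+2it)|^2}.\label{eq:disc}
\end{align}
\end{lemma}

\begin{proof}
Take $u\neq t$ close to $t$. Let $(a,b)$ run over the four pairs $(\pm t,\pm u)$, write $\nu=a+b\neq0$, and put
\[
F=E_t^\star E_u^\star-\sum_{a,b}c_ac_bE(\cdot,1+i\nu).
\]
By \eqref{eq:fourier} the constant term of $F$ is $B(y)-p(y)$, where $p(y)=\sum d_\nu y^{-i\nu}$ with $d_\nu=c_ac_b\varphi(1+i\nu)$, and
\[
B(y)=\frac{8y}{|\xi(1+2it)\xi(1+2iu)|}\sum_{n\geq1}\eta_t(n)\eta_u(n)K_{it}(2\pi ny)K_{iu}(2\pi ny).
\]
Both $B$ and $F+p$ decay exponentially as $y\to\infty$, so $F$ is bounded. The classical identities
\[
\sum_{n\geq1}\frac{\eta_t(n)\eta_u(n)}{n^s}=\frac{\prod_\nu\zeta(s+i\nu)}{\zeta(2s)},\qquad
\int_0^\infty K_{it}(y)K_{iu}(y)y^{s-1}\dd y=\frac{2^{s-3}}{\Gamma(s)}\prod_\nu\Gamma\Big(\frac{s+i\nu}2\Big)
\]
give, for $\Re s>1$,
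\[
Z(s):=\int_0^\infty B(y)y^{s-2}\dd y=\frac{\prod_\nu\xi(s+i\nu)}{\xi(2s)\,|\xi(1+2it)\xi(1+2iu)|}.
\]

On the standard fundamental domain $\mathcal{F}$, the function $E(z,s)-\mathbf{1}_{y>1}y^s$ is the sum of those terms $(\Im\gamma z)^s$ of $E(z,s)$ that have $\Im\gamma z\leq1$. Its integral against $F$ therefore unfolds to $\int_0^1(B-p)y^{s-2}\dd y$. That is,
\begin{equation}\label{eq:unfold}
\int_{\mathcal{F}}F(z)\big(E(z,s)-\mathbf{1}_{y>1}y^s\big)\dd\mu=Z(s)-\Big[\int_1^\infty B(y)y^{s-2}\dd y+\sum_\nu\frac{d_\nu}{s-1-i\nu}\Big].
\end{equation}
The integrand on the left is $\mathcal{O}(y^{1-\Re s})$ away from poles, so \eqref{eq:unfold} continues meromorphically to $\Re s>0$. The right side is regular at $s=1$, and taking residues gives $\int_{\X}F\dd\mu=0$. For $\Re s=1/2$ the bracket equals
\[
\int_1^\infty(B-p)y^{s-2}\dd y=\int_{\mathcal{F}}F(z)\mathbf{1}_{y>1}y^s\dd\mu,
\]
and so $\int_{\X}F\,E(\cdot,s)\dd\mu=Z(s)$.

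Now let $u\to t$. Since $c_tc_{-u}=1+2i(t-u)\Re\frac{\xi'}{\xi}(1+2it)+\mathcal{O}_t(|t-u|^2)$, we have
\[
2\Re\big(c_tc_{-u}E(z,1+i(t-u))\big)\longrightarrow m_t+2\kappa(z).
\]
Thus $F\to F_t$ pointwise. The poles cancel in $p(y)$ in the same way, so $F\ll_t\log(2+y)$ on $\mathcal{F}$ uniformly in $u$. Hence $F_t\in L^2(\X)$, and dominated convergence gives $\int_{\X}F_t\dd\mu=0$ and \eqref{eq:cont}.

Cusp forms are orthogonal to $E(\cdot,s)$, and hence to its Laurent coefficients. So $\int_{\X}F_t\phi_j\dd\mu=\int_{\X}{E_t^\star}^2\phi_j\dd\mu$, which vanishes for odd $\phi_j$. For even $\phi_j$, unfolding and the identity $\sum_{n\geq1}\lambda_j(n)\eta_t(n)n^{-s}=L(s+it,\phi_j)L(s-it,\phi_j)/\zeta(2s)$ give
\[
\int_{\X}\phi_jE_t^\star E(\cdot,s)\dd\mu=\frac{\rho_j\Lambda(s+it,\phi_j)\Lambda(s-it,\phi_j)}{\xi(2s)\,|\xi(1+2it)|}.
\]
Put $s=1/2+it$ and multiply by $c_t$ to get \eqref{eq:disc}.
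\end{proof}

The projections $P_R$ decompose the orthogonal complement of the constants. Plancherel's formula therefore gives
\begin{equation}\label{eq:planch}
|\langle h,F_t\rangle|\leq\sum_{R\geq1}\|P_Rh\|_2\,\|P_RF_t\|_2\qquad(h\in L^2(\X)),
\end{equation}
where
\begin{equation}\label{eq:window}
\|P_RF_t\|_2^2=\sum_{R-1\leq t_j<R}|\langle F_t,\phi_j\rangle|^2+\frac1{2\pi}\int_{R-1}^R|\langle F_t,E(\cdot,1/2+ir)\rangle|^2\dd r.
\end{equation}

\section{The proof of Propositions \ref{prop:local} and \ref{prop:mass}}\label{sec:props}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Put $\lambda=1/4+T^2$. Let $\mathcal{D}_0$ be multiplication by $\psi$, and let $\mathcal{D}_{N+1}=\Delta\mathcal{D}_N-\mathcal{D}_N\Delta$. Commuting with $\Delta$ raises the order of a differential operator by at most one. So $\mathcal{D}_N$ has order at most $N$, and its coefficients are independent of $T$ and vanish outside the support of $\psi$. Since $(\Delta-\lambda)\phi=0$, induction gives $(\Delta-\lambda)^N(\psi\phi)=\mathcal{D}_N\phi$.

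We may take $N$ even. The interior elliptic estimate, applied on finitely many discs in $\mathbb{H}$, yields
\begin{equation}\label{eq:comm}
\|(\Delta-\lambda)^N(\psi\phi)\|_2\ll\sum_{0\leq k\leq N/2}\|\Delta^k\phi\|_{L^2(\Omega)}\ll T^N\|\phi\|_{L^2(\Omega)}.
\end{equation}
The proposition is trivial if $|R-T|\leq2$. Otherwise $|r^2-T^2|\geq T|R-T|/2$ for $R-1\leq r<R$. By the spectral theorem,
\[
\|P_R(\psi\phi)\|_2\leq(T|R-T|/2)^{-N}\|(\Delta-\lambda)^N(\psi\phi)\|_2,
\]
and \eqref{eq:comm} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
Put
\[
X=1+2t+R,\qquad Q=X(1+|2t-R|),\qquad U=\min\{X^{1/3},\,X^{2/9}Q^{1/12-\delta/3}\}.
\]
Insert \eqref{eq:cont} and \eqref{eq:disc} into \eqref{eq:window}. Stirling's formula $|\Gamma(\sigma+iv)|\asymp(1+|v|)^{\sigma-1/2}e^{-\pi|v|/2}$, together with \eqref{eq:coeff} and \eqref{eq:zeta}, gives
\begin{equation}\label{eq:stirling}
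\|P_RF_t\|_2\ll X^\varepsilon R^{-1/2}Q^{-1/4}e^{-\frac\pi2(R-2t)_+}(S_1+S_2),
\end{equation}
where
\begin{align*}
S_1&=\Big(\sum_{R-1\leq t_j<R}|L(1/2,\phi_j)L(1/2+2it,\phi_j)|^2\Big)^{1/2},\\
S_2&=\max_{R-1\leq r\leq R}|\zeta(1/2+ir)|^2\prod_\pm|\zeta(1/2+ir\pm2it)|.
\end{align*}

Consider the sequences $\mathbf{a}=(L(1/2,\phi_j))$ and $\mathbf{b}=(L(1/2+2it,\phi_j))$, indexed by $R-1\leq t_j<R$. By \eqref{eq:ivic}, \eqref{eq:JM} and \eqref{eq:MV},
\[
\|\mathbf{a}\|_3\ll R^{1/3+\varepsilon},\qquad\|\mathbf{b}\|_\infty\leq\|\mathbf{b}\|_4\ll X^{1/3+\varepsilon},\qquad\|\mathbf{b}\|_\infty\ll Q^{1/4-\delta}.
\]
H\"older's inequality gives
\begin{equation}\label{eq:holder}
S_1\leq\|\mathbf{a}\|_3\|\mathbf{b}\|_6\leq\|\mathbf{a}\|_3\|\mathbf{b}\|_4^{2/3}\|\mathbf{b}\|_\infty^{1/3}\ll X^\varepsilon R^{1/3}U.
\end{equation}
Weyl's bound \eqref{eq:zeta} gives $S_2\ll X^\varepsilon R^{1/3}Q^{1/6}$. Also $Q^{1/6}\leq U$, because $Q\leq X^2$ and $\delta\leq1/12$. Hence
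\[
\|P_RF_t\|_2\ll X^\varepsilon R^{-1/6}Q^{-1/4}Ue^{-\frac\pi2(R-2t)_+}.
\]
Here $Q^{-1/4}U$ is the minimum in \eqref{eq:V} at $T=R$, with $X$ in place of $t$ in the two numerators. Since $X\ll t(1+(R-2t)_+)$, the exponential factor allows us to replace $X$ by $t$.
\end{proof}

If $T\geq1$ is replaced by $R$, each of $T$, $1+|2t-T|$ and $1+(T-2t)_+$ changes by a factor of at most $1+|R-T|$. Thus $V_A(t,R)\leq(1+|R-T|)^{A+1}V_A(t,T)$. Inserting both propositions into \eqref{eq:planch}, with $N=A+3$, we obtain
\begin{equation}\label{eq:key}
\int_{\X}\psi\phi\,F_t\dd\mu\ll t^\varepsilon V_A(t,T)\,\|\phi\|_{L^2(\Omega)}
\end{equation}
for every $\phi$ as in Proposition \ref{prop:local}.

\section{Cubic moment of Eisenstein series}\label{sec:cubic}

For a real $\phi$ as in Proposition \ref{prop:local}, put $H(s)=\int_{\X}\psi\phi\,E(\cdot,s)\dd\mu$. By \eqref{eq:split} and \eqref{eq:key},
\begin{equation}\label{eq:master}
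\begin{aligned}
\int_{\X}\psi\,{E_t^\star}^2\phi\dd\mu={}&\int_{\X}(m_t+2\kappa)\psi\phi\dd\mu+2\Re\big(c_t^2H(1+2it)\big)\\
&+\mathcal{O}\big(t^\varepsilon V_A(t,T)\|\phi\|_{L^2(\Omega)}\big).
\end{aligned}
\end{equation}
We integrate by parts in the first two terms on the right. For $w=\psi$ or $w=\kappa\psi$,
\begin{equation}\label{eq:first}
\int_{\X}w\phi\dd\mu=\lambda^{-N}\int_{\X}(\Delta^Nw)\phi\dd\mu\ll T^{-2N}\|\phi\|_{L^2(\Omega)}.
\end{equation}
Next, for $s=\sigma+iv$ we have
\[
(s(1-s)-\lambda)^NH(s)=\int_{\X}\big((\Delta-\lambda)^N(\psi\phi)\big)E(\cdot,s)\dd\mu
\]
and
\[
|s(1-s)-\lambda|=|s-1/2-iT|\,|s-1/2+iT|\geq T\,\big||v|-T\big|.
\]
So \eqref{eq:poly} and \eqref{eq:comm} give
\begin{equation}\label{eq:H}
\frac{s-1}{s}H(s)\ll|s|^C\big(1+\big||v|-T\big|\big)^{-N}\|\phi\|_{L^2(\Omega)}\qquad(1/2\leq\sigma\leq2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
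Take $\phi=E_t^\star$ and $T=t$ in \eqref{eq:master}, and recall \eqref{eq:L2}. By \eqref{eq:mt}, \eqref{eq:first} and \eqref{eq:H}, the first two terms on the right are $\mathcal{O}(t^{-1})$. Finally $V_A(t,t)\leq t^{-1/6+1/12-1/4}=t^{-1/3}$.
\end{proof}

\section{The proof of Theorem \ref{thm:joint} and Corollary \ref{cor:guo}}\label{sec:joint}

In this section $\phi=g$, $T=t_g$ and $D=1+|2t-T|$. Note that $\|g\|_{L^2(\Omega)}\leq1$.

\subsection{The term $H(1+2it)$}

When $T$ is close to $2t$, the bound \eqref{eq:H} gives no saving. We use instead that the Fourier coefficients of $g$ are small.

\begin{lemma}\label{lem:edge}
For every $A\geq0$ we have $H(1+2it)\ll t^\varepsilon T^{-1/6}D^{-A}$.
\end{lemma}

\begin{proof}
Write $\psi(z)=\sum_n\psi_n(y)e(nx)$. The function $\psi$ and the hyperbolic length of its gradient are bounded on $\mathbb{H}$. Hence for all $y>0$,
\[
\sum_n(1+4\pi^2n^2y^2)|\psi_n(y)|^2=\int_0^1\big(\psi^2+y^2(\partial_x\psi)^2\big)\dd x\ll1.
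\]
Let $a(y)=\int_0^1(\psi g)(x+iy)\dd x$. By Parseval's identity in $x$, Cauchy--Schwarz, \eqref{eq:bessel} and \eqref{eq:coeff},
\[
|a(y)|^2\ll T^{-2/3+\varepsilon}\sum_{n\geq1}\frac{y\,\lambda_g(n)^2}{1+n^2y^2}\ll T^{-2/3+2\varepsilon}\int_0^\infty\frac{y\dd u}{1+u^2y^2}\ll T^{-1/2}.
\]
Also $a(y)=0$ for $y>Y$, where $Y$ depends only on $\psi$. Unfolding gives, for fixed $0<\beta<1$,
\[
H(s)=\int_0^Ya(y)y^{s-2}\dd y\ll_\beta T^{-1/4}\qquad(\Re s=1+\beta).
\]

Now consider $G(s)=\frac{s-1}{s}H(s)e^{(s-1-2it)^2}$. By \eqref{eq:H} it is bounded in the strip $1/2\leq\Re s\leq1+\beta$, where it is holomorphic. On the right edge it is $\mathcal{O}_\beta(T^{-1/4})$. On the left edge it is $\mathcal{O}(t^CD^{-N})$, by \eqref{eq:H} and the inequality $D\leq(1+||v|-T|)(1+|v-2t|)$. The three lines theorem gives
\[
H(1+2it)\ll|G(1+2it)|\ll_\beta(t^CD^{-N})^\vartheta\,T^{-(1-\vartheta)/4},\qquad\vartheta=\frac{2\beta}{1+2\beta}.
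\]
Choose $\beta$ so that $\vartheta\leq\min(1/3,\varepsilon/C)$, and then choose $N\geq A/\vartheta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
By \eqref{eq:V} we have $V_A(t,T)\geq T^{-1/6}D^{-A-1}$. So Lemma \ref{lem:edge} shows that the term containing $H(1+2it)$ in \eqref{eq:master} is absorbed by the error term.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:guo}]
Suppose that $T\geq2t^{\varepsilon'}$. By \eqref{eq:mt} and \eqref{eq:first}, the main term of Theorem \ref{thm:joint} is $\mathcal{O}((tT)^{-100})$. The first line of \eqref{eq:ranges} follows by taking $A$ large in terms of $\varepsilon$. In the second and third lines $T\asymp t$, and we use the second entry of the minimum in \eqref{eq:V}. In the last line $D\asymp t$, and we use the first entry.

Suppose that $T\leq2t^{\varepsilon'}$. The quantity $\log T+\frac{L'}{L}(1,\sym^2g)$ is bounded by a fixed power of $T$, by convexity and the bound $L(1,\sym^2g)\gg T^{-\varepsilon}$ of \cite{HL}. By \eqref{eq:first} its product with $\int_{\X}\psi g\dd\mu$ is $\mathcal{O}(T^{-A})$, and so is $\int_{\X}\kappa\psi g\dd\mu$. In view of \eqref{eq:mt}, formula \eqref{eq:asymp} follows once the error in Theorem \ref{thm:joint} is $\mathcal{O}(t^{-1/6+\varepsilon})$. For $\varepsilon'<1$ this is clear, since then $D\asymp t$. For $\varepsilon'\geq1$ it is shown in \S\ref{sec:uniform}.
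\end{proof}

\subsection{A uniform error term}\label{sec:uniform}

This supplement is needed above only if $\varepsilon'\geq1$. We show that the error in Theorem \ref{thm:joint} is $\mathcal{O}(t^{-1/6+\varepsilon})$ for every $g$.

Keep the notation of the proof of Proposition \ref{prop:mass}. The entries of $\mathbf{b}$ have analytic conductor $\asymp Q$, so the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} gives
\[
L(1/2+2it,\phi_j)\ll1+Q^\varepsilon\int_{\mathbb{R}}e^{-|v|}\Big|\sum_{n\leq Q^{1/2+\varepsilon}}\frac{\lambda_j(n)}{n^{1/2+\varepsilon+i(2t+v)}}\Big|\dd v.
\]
By the Hecke relations, the square of the inner sum is $\sum_{n\leq M}\alpha_n\lambda_j(n)$, where $M=Q^{1+2\varepsilon}$ and the coefficients $\alpha_n\ll Q^\varepsilon n^{-1/2}$ do not depend on $j$. The spectral large sieve \cite[Lemma 7]{JM} states that
\[
\sum_{R-1\leq t_j<R}\Big|\sum_{n\leq M}\alpha_n\lambda_j(n)\Big|^2\ll(R+M)^{1+\varepsilon}\sum_{n\leq M}|\alpha_n|^2.
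\]
As $R\leq Q$, H\"older's inequality in $v$ now gives $\|\mathbf{b}\|_6\leq\|\mathbf{b}\|_4\ll Q^{1/4+\varepsilon}$. Hence $S_1+S_2\ll X^\varepsilon R^{1/3}Q^{1/4}$, and \eqref{eq:stirling} gives $\|P_RF_t\|_2\ll t^\varepsilon R^{-1/6}$.

By \eqref{eq:planch}, Proposition \ref{prop:local} and Lemma \ref{lem:edge}, the error in Theorem \ref{thm:joint} is therefore $\mathcal{O}(t^\varepsilon T^{-1/6})$. This proves the claim for $T\geq t$. For $T\leq t$ we already have $V_A(t,T)\leq t^{-1/6}$.

\end{document}
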